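\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dih}{\mathbb{D}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rot}{\mathsf{R}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp thresholds for nonplanar free boundary minimal discs in ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ellipsoid with semi-axes $\alpha_1\le\alpha_2\le\alpha_3$ is shown to contain a nonplanar, embedded free boundary minimal disc whenever $\alpha_2^2+\alpha_3^2>4\alpha_1^2$. In oblate spheroids this condition is also necessary, which extends Nitsche's theorem to the optimal range. In arbitrary ellipsoids it is necessary within a natural equivariant class. We also settle a conjecture of Petrides on prolate spheroids and a conjecture of Schulz on solutions of genus one.
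\end{abstract}

\section{Introduction}

A free boundary minimal surface in a domain $M\subset\R^3$ is a compact minimal surface which meets $\partial M$ orthogonally along its boundary. Nitsche \cite{Nitsche} proved that every such disc in a round ball is flat. Whether the same holds in the ellipsoids
\[
M_\alpha=\{x\in\R^3\mid (x_1/\alpha_1)^2+(x_2/\alpha_2)^2+(x_3/\alpha_3)^2\le1\}
\]
remained open for decades (see \cite[p.~335]{DHKW}). Every convex body contains three embedded free boundary minimal discs \cite{SSWZ}, but in $M_\alpha$ these may be the planar discs $\D_j=M_\alpha\cap\{x_j=0\}$.

Nonplanar embedded discs were found by Petrides \cite{Petrides1} in certain elongated spheroids, by Haslhofer and Ketover \cite{HK} for $\alpha_3\ge2\max\{\alpha_1,\alpha_2\}$, and by Schulz \cite[Theorem~1.1]{Schulz} for $\alpha_3\ge2\alpha_1$ and $\alpha_3>\alpha_2$. Schulz asked for the exact range of validity of his results \cite[Remark~1.6]{Schulz}. Petrides \cite{Petrides2} computed the relevant Steklov spectrum of ellipses and conjectured that the prolate spheroid $\{x^2+qy^2+qz^2\le1\}$, $q\ge1$, contains a nonplanar immersed free boundary minimal disc if and only if $q>3$. In this article we prove existence under the condition
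\begin{equation}\label{eq:threshold}
\alpha_2^2+\alpha_3^2>4\alpha_1^2,
\end{equation}
together with matching rigidity theorems. To our knowledge, no explicit range of rigidity was previously known beyond the ball.

\medskip\noindent\textbf{Notation.}
We set $\sigma_j=\alpha_j^{-2}$ and $A=\operatorname{diag}(\sigma_1,\sigma_2,\sigma_3)$, and write $|\cdot|$ for area, counted with multiplicity. As in \cite{Schulz}, $\xi_j$ is the part of the $x_j$-axis in $M_\alpha$, and $\rot_j$ is the half-turn about it. The group $\dih_1$ is generated by $\rot_1$, and $\dih_2$ by $\rot_1$ and $\rot_2$. Let $B\subset\mathbb{C}$ be the closed unit disc. A \emph{branched free boundary minimal disc} is a smooth, nonconstant, weakly conformal harmonic map $X\colon B\to M_\alpha$ with $X\in\partial M_\alpha$ and $\partial_rX\perp\partial M_\alpha$ along $\partial B$. It is \emph{planar} if its image lies in a plane.

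\begin{theorem}\label{thm:main}
For any $\alpha$ with $\alpha_3\ge\alpha_2$ the following are equivalent.
\begin{enumerate}[label=\normalfont(\alph*),nosep]
\item Inequality \eqref{eq:threshold} holds.
\item $M_\alpha$ contains an embedded, $\dih_1$-equivariant free boundary minimal disc $\mathcal{C}$ such that
\begin{enumerate}[label=\normalfont(\roman*),nosep]
\item $\mathcal{C}$ is nonplanar and $|\mathcal{C}|<\min\{|\D_1|,2|\D_3|\}$,
\item $\mathcal{C}$ meets $\xi_1$ in a single point, orthogonally,
\item the equivariant index of $\mathcal{C}$ is $1$.
\end{enumerate}
\item There is a nonplanar branched free boundary minimal disc $X$ with $X(-z)=\rot_1X(z)$ and $|X|\le|\D_1|$.
\end{enumerate}
Moreover, if \eqref{eq:threshold} fails, then every embedded free boundary minimal disc which is invariant under the reflections in $\{x_2=0\}$ and $\{x_3=0\}$ is planar, regardless of its area.
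\end{theorem}

In spheroids no symmetry assumption on the disc is needed. For embedded discs in oblate spheroids the area bound can be dropped as well.

\begin{theorem}\label{thm:spheroid}
Let $\alpha_1\le\alpha_2\le\alpha_3$.
\begin{enumerate}[label=\normalfont(\roman*),nosep]
\item If $\alpha_2=\alpha_3$, then $M_\alpha$ contains a nonplanar, embedded free boundary minimal disc if and only if $\alpha_3>\sqrt2\,\alpha_1$.
\item If $\alpha_2\in\{\alpha_1,\alpha_3\}$, then $M_\alpha$ contains a nonplanar branched free boundary minimal disc of area at most $|\D_1|$ if and only if \eqref{eq:threshold} holds.
\end{enumerate}
\end{theorem}

The same method finds the optimal range for \cite[Theorem~1.4]{Schulz}. In our labelling, that result assumes $\alpha_1^{-1}>\alpha_2^{-1}+\alpha_3^{-1}$.

\begin{theorem}\label{thm:U}
There is a nonplanar branched free boundary minimal disc $X$ in $M_\alpha$ with
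\begin{equation}\label{eq:Usym}
X(\bar z)=\rot_2X(z),\qquad X(-\bar z)=\rot_3X(z)
\end{equation}
and $|X|\le|\D_1|$ if and only if $\alpha_1^{-2}>\alpha_2^{-2}+\alpha_3^{-2}$. In that case $X$ can be chosen to be equivariantly energy minimising, with $|X|<|\D_1|$.
\end{theorem}

One ingredient of Theorem~\ref{thm:spheroid} is a two-piece property in the direction of the longest axis. It also yields the surface conjectured in \cite[\S\,1]{Schulz}, which was known to exist in the ball \cite{CFS}.

\begin{theorem}\label{thm:genus}
Every ellipsoid contains an embedded, $\dih_2$-equivariant free boundary minimal surface with genus one and connected boundary.
\end{theorem}

For prolate spheroids, \eqref{eq:threshold} reads $q>3$. Hence the ``if'' part of Petrides' conjecture is true, with embedded discs, and the ``only if'' part is true for discs of area at most $|\D_1|$. Without this bound the ``only if'' part is false. In its proof and below we use the fact that a critical point of the Dirichlet energy among $H^1$ maps of $B$ with trace in $\partial M_\alpha$ is smooth and weakly conformal \cite{DP}.

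\begin{theorem}\label{thm:immersed}
There are values of $q$ arbitrarily close to $3/2$ for which $\{x^2+qy^2+qz^2\le1\}$ contains a nonplanar, immersed free boundary minimal disc.
\end{theorem}

\begin{proof}
We bifurcate from the triple cover of $\D_3$ in $\{x_1^2+x_2^2+\sigma x_3^2\le1\}$, where $\sigma=1/q$. Let $\Lambda e^{\ii n\vartheta}=|n|e^{\ii n\vartheta}$. Let $Y^k_2$ and $Y^k_0$ be the closed spans in $H^k(\partial B)$ of the functions $\sin n\vartheta$ with $n\equiv2$ and $n\equiv0$ modulo $4$, respectively. For small $(h,\psi)\in Y_2^2\times Y_0^2$ put $w=\sqrt{1-\sigma h^2}\,e^{\ii(3\vartheta+\psi)}$. The harmonic extension $X$ of $(w,h)$ satisfies the free boundary condition if and only if
\[
G(\sigma,h,\psi):=\bigl(\Lambda h-\sigma h\Re(\Lambda w/w),\ \Im(\Lambda w/w)\bigr)=0.
\]
Since $w(-\vartheta)=\overline{w(\vartheta)}$ and $w(\vartheta+\pi/2)=-\ii w(\vartheta)$, the smooth map $G$ takes values in $Y_2^1\times Y_0^1$. It vanishes at $(\sigma,0,0)$, where its linearisation is $(h,\psi)\mapsto(\Lambda h-3\sigma h,\Lambda\psi-3\psi)$. At $\sigma=2/3$ the kernel and the cokernel are spanned by $(\sin2\vartheta,0)$, and the eigenvalue $2-3\sigma$ crosses zero transversally. The Crandall--Rabinowitz theorem \cite{CR} provides solutions with $\sigma\to2/3$, $h=\varepsilon\sin2\vartheta+o(\varepsilon)$ and $\psi=o(\varepsilon)$ as $\varepsilon\to0$. They are nonplanar for small $\varepsilon\ne0$.

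Write $x_1+\ii x_2=f+\bar g$ and $x_3=2\Re H$ with $f,g,H$ holomorphic. Conformality means $f'g'=-(H')^2$. All frequencies of $w$ are congruent to $3$ modulo $4$, so $f'/z^2$ is holomorphic, and it converges uniformly to $3$. Thus $z=0$ is the only possible branch point. However, $H'/z$ is holomorphic with value $-\ii\varepsilon+o(\varepsilon)$ at $0$, whence $g'(0)\ne0$. So $X$ is an immersion.
\end{proof}

\begin{remark}
We expect that for all $\alpha_1\le\alpha_2\le\alpha_3$, condition \eqref{eq:threshold} is necessary for the existence of any nonplanar embedded free boundary minimal disc. We prove this in full only for $\alpha_2=\alpha_3$. Embedded discs of area greater than $|\D_1|$ without the two reflection symmetries remain to be excluded when $\alpha_2<\alpha_3$. So do discs without $\dih_1$-symmetry when the three semi-axes are distinct.
\end{remark}

Sections~\ref{sec:sweepout}--\ref{sec:control} contain the existence proofs, which build on the min-max scheme of \cite{Schulz}. Section~\ref{sec:area} establishes the bound $|\Sigma|\le|\D_1|$ for certain embedded discs. The main new argument is in Section~\ref{sec:rigidity}, where the conformality relation, integrated against a suitable weight, becomes a sum of squares.

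\section{Sweepout construction}\label{sec:sweepout}

Equivariant sweepouts, their saturations and their widths are understood as in \cite[Definitions~1.1 and 1.3]{FS}. We use two constructions from \cite[Lemma~2.1 and Remark~2.4]{Schulz}, which are valid for every $\alpha$.
\begin{enumerate}[label=(S\arabic*),nosep]
\item There is a $\dih_1$-sweepout by discs which meet $\xi_1$ orthogonally and have area less than $2|\D_3|$. The end slices have zero area. The slices bound regions whose volume varies continuously from $0$ to that of $M_\alpha$.
\item There is a $\dih_2$-sweepout by surfaces of genus one with connected boundary which contain $\xi_1\cup\xi_2$ and have area less than $3|\D_3|$. The end slices have area $|\D_3|$. The slices bound regions which move continuously in $L^1$ from $M_\alpha\cap\{x_3<0\}$ to $M_\alpha\cap\{x_3>0\}$ (cf.~\cite[\S\S\,2--3]{CFS}).
\end{enumerate}

\begin{lemma}\label{lem:sweepout}
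\begin{enumerate}[label=\normalfont(\roman*),nosep]
\item If \eqref{eq:threshold} holds, there is a sweepout as in {\normalfont(S1)} whose maximal area is less than $\min\{|\D_1|,2|\D_3|\}$.
\item If $\sigma_1>\sigma_2+\sigma_3$, then $\D_1$ is $\dih_2$-equivariantly isotopic to a disc of smaller area.
\end{enumerate}
\end{lemma}

\begin{proof}
Parametrise $\partial\D_1$ by $(0,\alpha_2\cos\vartheta,\alpha_3\sin\vartheta)$. Its length element is $\alpha_2\alpha_3|Ax|\,d\vartheta$, and the normal curvature of $\partial M_\alpha$ in the direction $e_1$ is $\sigma_1/|Ax|$. The second variation of area at $\D_1$ is therefore
\[
J(u)=\int_{\D_1}|\nabla u|^2-\sigma_1\alpha_2\alpha_3\int_0^{2\pi}u^2\,d\vartheta .
\]
If $u$ is harmonic and $Ax\cdot\nabla u=\lambda u$ on $\partial\D_1$, then $J(u)=(\lambda-\sigma_1)\alpha_2\alpha_3\int u^2\,d\vartheta$. The vector field $u(e_1-\sigma_1x_1x)$ is tangent to $\partial M_\alpha$ and equals $ue_1$ on $\D_1$. Let $\Phi_\tau$ be its flow. For (ii) take $u=x_2x_3$, for which $\lambda=\sigma_2+\sigma_3$ and $\Phi_\tau$ is $\dih_2$-equivariant.

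For (i) take $u=x_2^2-x_3^2-\frac12(\alpha_2^2-\alpha_3^2)$. On $\partial\D_1$ we have $u=\frac12(\alpha_2^2+\alpha_3^2)\cos2\vartheta$ and $Ax\cdot\nabla u=2\cos2\vartheta$, so $\lambda=4/(\alpha_2^2+\alpha_3^2)<\sigma_1$. As $u$ is $J$-orthogonal to the constants, $J$ is negative definite on the span of $1$ and $u$. Consequently
\[
(s,\tau)\mapsto|\Phi_\tau(M_\alpha\cap\{x_1=s\})|
\]
has a strict local maximum $|\D_1|$ at the origin. For $s$ bounded away from $0$ and small $\tau$ it is less than $|\D_1|$ by continuity. Fixing a small $\tau\ne0$ and varying $s$, we obtain a $\dih_1$-sweepout with maximal area less than $|\D_1|$. Either this sweepout or (S1) has the required properties.
\end{proof}

\section{Width estimate}\label{sec:width}

\begin{lemma}\label{lem:width}
Let $\alpha_3\ge\max\{\alpha_1,\alpha_2\}$. A set $F\subset M_\alpha$ of half the total volume has relative perimeter at least $|\D_3|$. The sweepout from Lemma~\ref{lem:sweepout} has width $W\ge|\D_3|$, and {\normalfont(S2)} has width $W>|\D_3|$.
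\end{lemma}

\begin{proof}
The map $A^{1/2}$ sends $M_\alpha$ to the unit ball and multiplies areas by at most $1/(\alpha_1\alpha_2)$. In the unit ball, a set of half the volume has relative perimeter at least $\pi$, with equality only for half-balls (see \cite{Ros}). This proves the first claim, with equality only if $F=M_\alpha\cap\{v\cdot x>0\}$ for some $v\ne0$. The second claim follows, because every sweepout in the saturation has a slice which bisects the volume.

Let $\mathcal F$ be the class of sets $F\subset M_\alpha$ such that $\rot_1F$ and $\rot_2F$ agree almost everywhere with the complement of $F$, and $F\cap\{x_3>0\}$ has a quarter of the total volume. This class is closed in $L^1$, so the relative perimeter attains its minimum on it. The minimum exceeds $|\D_3|$, since $\rot_1v=\rot_2v=-v$ forces $v\parallel e_3$, and the corresponding half-ellipsoids are not in $\mathcal F$. The two sides of a connected equivariant surface containing $\xi_1\cup\xi_2$ are swapped by $\rot_1$ and by $\rot_2$. By continuity, every sweepout in the saturation of (S2) has a slice which bounds a member of $\mathcal F$.
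\end{proof}

\section{Geometric and topological control}\label{sec:control}

Let $X$ be a branched free boundary minimal disc. On $\partial B$ we have $\partial_rX=\rho AX$, and $\rho>0$ by Hopf's lemma applied to the subharmonic function $X\cdot AX$. We parametrise $\partial B$ by $t$, where $dt=\rho\,d\vartheta$, and denote $t$-derivatives by primes. The total length is
\begin{equation}\label{eq:L}
L=\oint dt=\oint X\cdot\partial_rX\,d\vartheta=2|X|.
\end{equation}
Each coordinate $x_j$ is a Steklov eigenfunction with eigenvalue $\sigma_j$ for the measure $dt$. In particular $\oint x_j\,dt=0$, and the harmonic conjugate $y_j$ satisfies $y_j'=\sigma_jx_j$.

In the ball, the next lemma is the two-piece property of Lima and Menezes \cite{LM}; see also \cite{NZ}. It fails for the short axis of an ellipsoid (cf.~\cite[Remark~1.5]{Schulz}), but survives for the longest one. Our proof uses a two-point function in the style surveyed in \cite{Brendle}.

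\begin{lemma}\label{lem:twopiece}
Let $\Sigma\subset M_\alpha$ be a connected, embedded free boundary minimal surface. Let $v$ be an eigenvector of $A$ for its least eigenvalue $\tau$, and let $\ell(x)=v\cdot x$. Then $\Sigma\cap\{\ell>0\}$ is connected.
\end{lemma}

\begin{proof}
Suppose that $\Sigma_1,\Sigma_2$ are distinct components, and define on $\Sigma_1\times\Sigma_2$
\[
f(x,y)=\log|x-y|^2-\log\ell(x)-\log\ell(y).
\]
We claim that $f\to\infty$ as $\ell(x)\ell(y)\to0$. Otherwise $f$ is bounded above along sequences $x_k,y_k$ which converge to a common point $z$ with $\ell(z)=0$. Where $\nabla\ell\ne0$ the set $\Sigma\cap\{\ell>0\}$ is locally connected; at boundary zeros this uses that the conormal derivative of $\ell$ vanishes. Hence $\nabla\ell(z)=0$. A shortest path in $\Sigma$ from $x_k$ to $y_k$ has length $O(|x_k-y_k|)$ and meets $\{\ell=0\}$. So $\ell(x_k)$ and $\ell(y_k)$ are $o(|x_k-y_k|)$, a contradiction. It follows that $\zeta(y)=\min_xf(x,y)$ is continuous and nonconstant on $\Sigma_2$, and attains its minimum.

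Put $r=|x-y|$ and $e=(x-y)/r$. The gradients $\nabla_xf$ and $\nabla_yf$ are the tangential parts of
\[
a=\frac{2e}{r}-\frac{v}{\ell(x)},\qquad b=-\frac{2e}{r}-\frac{v}{\ell(y)}.
\]
Let $R$ be the reflection in $e^\perp$. From $r\,e\cdot v=\ell(x)-\ell(y)$ we get $\ell(x)Ra=\ell(y)b$ and $|a|^2=4\ell(y)/(r^2\ell(x))+|v|^2/\ell(x)^2>0$. If $x\in\partial\Sigma$, the outward conormal is a positive multiple of $Ax$, and
\begin{equation}\label{eq:conormal}
Ax\cdot a=\frac{(x-y)\cdot A(x-y)+1-y\cdot Ay}{r^2}-\tau\ge0 .
\end{equation}
Likewise $Ay\cdot b\ge0$ if $y\in\partial\Sigma$.

Let a smooth function $\psi$ touch $\zeta$ from below at an interior point $y$, and let $x$ minimise $f(\cdot,y)$. By \eqref{eq:conormal}, $\nabla_xf=0$ even if $x\in\partial\Sigma$. Moreover $\nabla_yf=\nabla\psi$, and the Hessian of $f-\psi$ at $(x,y)$ is nonnegative. Since $a$ is normal to $\Sigma$ and $Ra\parallel b$, there are orthonormal bases $\epsilon_j$ of $T_x\Sigma$ and $\epsilon_j'$ of $T_y\Sigma$ with $\epsilon_j'=R\epsilon_j+O(|\nabla\psi|)$. By minimality of $\Sigma$,
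\[
\Delta_xf=\frac{4-4|e^\top|^2}{r^2}+\frac{|\nabla\ell|^2}{\ell(x)^2}=\frac4{r^2},
\qquad
\Delta_yf=\frac4{r^2}+O(|\nabla\psi|).
\]
The mixed derivative is $\nabla_x\nabla_yf(\epsilon_j,\epsilon_j')=-2r^{-2}\epsilon_j\cdot R\epsilon_j'$. Summing the Hessian over the two directions $(\epsilon_j,\epsilon_j')$, the terms in $r^{-2}$ cancel, and we obtain $\Delta\psi\le C|\nabla\psi|$ with $C$ locally uniform in $y$.

Thus $\zeta$ is a viscosity supersolution of $\Delta\zeta\le C|\nabla\zeta|$, to which the strong minimum principle and Hopf's lemma apply. The former excludes an interior minimum. At a boundary minimum $y$, with minimiser $x$, the latter and the inequality $f(x,\cdot)\ge\zeta$ give $Ay\cdot b<0$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:nocrit}
If in addition $\Sigma$ is a nonplanar disc, then $\ell$ has no critical point on $\Sigma$, including its boundary.
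\end{corollary}

\begin{proof}
As $\partial M_\alpha$ is analytic, $\Sigma$ extends analytically across $\partial\Sigma$ (see \cite{DHKW}). Suppose that $\ell$ vanishes to order $k\ge2$ at $z\in\partial\Sigma$. By the Steklov condition its leading term is a multiple of $r^k\cos k\vartheta$ on a half-disc, so there are three consecutive sectors of alternating sign. By Lemma~\ref{lem:twopiece} for $\pm v$, the outer two are joined by a path on which $\ell$ keeps its sign. The resulting loop through $z$ encloses the middle sector, contradicting the maximum principle.

So all boundary zeros are simple. There are exactly two of them, since $\{\ell>0\}$ and $\{\ell<0\}$ are connected and $\Sigma$ is a disc. Hence $\ell'+\ii\tau\ell$ winds once around $0$. If $\varphi$ is holomorphic on $B$ with $\Re\varphi=\ell$, then $\ell'+\ii\tau\ell=\ii z\varphi_z/\rho$ on $\partial B$. By the argument principle, $\varphi_z$ has no zeros.
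\end{proof}

We use equivariant min-max theory in the following form. Let the width $W$ of a $\dih_1$- or $\dih_2$-sweepout exceed the area of its end slices. By \cite[Theorems~1.4 and 1.9]{FS}, $W=m|\Gamma|$ for a positive integer $m$ and an embedded, equivariant free boundary minimal surface $\Gamma$ of equivariant index at most $1$. It is connected by \cite[Lemma~2.4]{FL}. The sum of the genus and the number of boundary components of $\Gamma$ is at most that of the slices. Finally, by \cite[Theorem~3.2(iv) and \S\,7.3]{Ketover}, as applied in \cite[\S\,4]{Schulz}:
\begin{itemize}[nosep]
\item if the slices meet $\xi_1$ orthogonally and $\xi_1\subset\Gamma$, then $m$ is even;
\item if the slices contain an axis $\xi_j$, then $\xi_j\subset\Gamma$ and $m$ is odd.
\end{itemize}
Note that if $\xi_1\subset\Gamma$, then $\rot_1$ swaps the sides of $\Gamma$, so that $\Gamma$ bisects the volume.

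\begin{proof}[Proof of Theorem~\ref{thm:main}, {\normalfont(a)$\Rightarrow$(b)$\Rightarrow$(c)}]
Condition \eqref{eq:threshold} and $\alpha_3\ge\alpha_2$ imply $\alpha_3>\alpha_1$. By Lemmata~\ref{lem:sweepout} and \ref{lem:width}, min-max yields a disc $\mathcal C$ with $m|\mathcal C|<\min\{|\D_1|,2|\D_3|\}$. If $\xi_1\subset\mathcal C$, then $m\ge2$ and $|\mathcal C|\ge|\D_3|$, which is impossible. An embedded $\dih_1$-equivariant disc not containing $\xi_1$ meets it once, orthogonally \cite[Lemma~4.2]{Schulz}, so (ii) holds. The only planar solution orthogonal to $\xi_1$ is $\D_1$, whose area is too large, and (i) follows. By (ii), constant functions are equivariant variations. They are negative directions of the second variation because $M_\alpha$ is strictly convex, which gives (iii). A conformal parametrisation of $\mathcal C$ which sends $0$ to $\mathcal C\cap\xi_1$ satisfies (c).
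\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
We may assume that $\alpha_3$ is the longest semi-axis. By Lemma~\ref{lem:width}, min-max applied to (S2) yields $\Gamma\supset\xi_1\cup\xi_2$ with $|\D_3|<m|\Gamma|<3|\D_3|$ and $m$ odd. Since $\Gamma$ bisects the volume, $|\Gamma|\ge|\D_3|$ and $m=1$. Now $\Gamma$ is a disc, an annulus, or has genus one and connected boundary. An embedded $\dih_2$-equivariant annulus contains none of the axes \cite[Lemma~4.5]{Schulz}. Suppose that $\Gamma$ is a disc. As $x_3$ has a critical point at the origin, Corollary~\ref{cor:nocrit} shows that $\Gamma$ is planar. Then $\Gamma=\D_3$, contradicting $|\Gamma|>|\D_3|$.
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{thm:U}]
Minimise $\frac12\int_B|\nabla X|^2$ among $H^1$ maps with trace in $\partial M_\alpha$ which satisfy \eqref{eq:Usym}. This class is weakly closed and contains no constants. By averaging variations over the group, a minimiser $X$ is critical among all maps with trace in $\partial M_\alpha$. It is therefore a branched free boundary minimal disc. An equivariant conformal parametrisation of the disc from Lemma~\ref{lem:sweepout}(ii) shows that $|X|<|\D_1|$. By \eqref{eq:Usym}, the image of $X$ contains $\xi_2\cup\xi_3$. If $X$ were planar, it would be a branched cover of $\D_1$, which contradicts the area bound.
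\end{proof}

\section{Area estimate}\label{sec:area}

\begin{lemma}\label{lem:first}
Let $\alpha_1\le\alpha_2=\alpha_3$ and let $\Sigma$ be a nonplanar, embedded free boundary minimal disc. Then every nonzero Steklov eigenvalue $\lambda$ of $\Sigma$ for the measure $dt$ satisfies $\lambda\ge\tau:=\sigma_2=\sigma_3$.
\end{lemma}

The proof is a Bochner-type identity, in the spirit of the spectral proof of the Alexandrov--Fenchel inequality \cite{SvH}. For embedded annuli in the ball, the corresponding statement was recently proved by Parise and Zhu \cite{PZ}, whose work also features stream coordinates.

\begin{proof}
By Corollary~\ref{cor:nocrit}, $(x_2,x_3)$ are local coordinates at every point of $\Sigma$. After reflecting if necessary, $dx_2\wedge dx_3>0$. Since $dy_j=*dx_j$, the form $x_2\,dy_3-x_3\,dy_2$ is closed, and its pull-back to $\partial\Sigma$ vanishes. So it equals $d\Theta$, where $\Theta=0$ on $\partial\Sigma$. From $d{*}d\Theta=-2\,dx_2\wedge dx_3$ we get $\Theta\ge0$.

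Let $u$ be an eigenfunction for $\lambda$ and $v$ its harmonic conjugate. Write $du=p_2\,dx_2+p_3\,dx_3$, so that $dv=p_2\,dy_2+p_3\,dy_3$ and
\[
dp_2\wedge dy_2+dp_3\wedge dy_3=0.
\]
This says that the Hessian of $u$ in the coordinates $(x_2,x_3)$ is trace-free with respect to the metric of $\Sigma$. Hence $dp_2\wedge dp_3\le0$. With $\chi=x_2p_2+x_3p_3$ we have $d(\chi-u)=x_2\,dp_2+x_3\,dp_3$. Expanding and using the last display,
\[
d\Theta\wedge(p_2\,dp_3-p_3\,dp_2)=d(\chi-u)\wedge dv .
\]
On the boundary, $dv=\lambda u\,dt$ and $dv=\tau\chi\,dt$. Two applications of Stokes' theorem give
\[
0\le-2\int_\Sigma\Theta\,dp_2\wedge dp_3=\oint(\chi-u)\,dv=\lambda\Bigl(\frac\lambda\tau-1\Bigr)\oint u^2\,dt .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:area}
Let $\Sigma\subset M_\alpha$ be a nonplanar, embedded free boundary minimal disc. Assume that $\alpha_1\le\alpha_2=\alpha_3$, or that $\Sigma$ is invariant under the reflections in $\{x_2=0\}$ and $\{x_3=0\}$. Then $|\Sigma|\le|\D_1|$. In the second case $\Sigma$ has a conformal parametrisation with $X(-z)=\rot_1X(z)$.
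\end{lemma}

\begin{proof}
We use the argument of Hersch, Payne and Schiffer \cite{HPS}. Let $u$ be harmonic with boundary values $\cos(2\pi t/L)$. Let $v$ be its conjugate with $\oint v\,dt=0$, and let $E$ be their common Dirichlet integral. We claim that
\[
E\ge\sigma_2\oint u^2\,dt,\qquad E\ge\sigma_3\oint v^2\,dt .
\]
In the first case this is Lemma~\ref{lem:first}.

In the second case, for $j=2,3$, the reflection in $\{x_j=0\}$ restricts to a nontrivial isometric involution of $\Sigma$. Its fixed set is the nodal set of $x_j$, which is nonempty and has no isolated points. It is therefore anticonformal and fixes a single arc. As the two involutions commute and are distinct, we may take them to be $z\mapsto-\bar z$ for $j=2$ and $z\mapsto\bar z$ for $j=3$. Since $x_j$ has one sign on each side of its arc, $\sigma_j$ is the lowest eigenvalue among functions which are odd under the $j$th involution. With $t=0$ at $z=1$, the function $u$ is odd for $j=2$ and $v$ is odd for $j=3$. This proves the claim.

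By Cauchy--Schwarz, $E=-\oint v\,du\le(2\pi/L)\,E/\sqrt{\sigma_2\sigma_3}$. Hence $|\Sigma|=L/2\le\pi\alpha_2\alpha_3$.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

Throughout this section, $X$ is a branched free boundary minimal disc with $|X|\le|\D_1|$. We rescale $X$ and $M_\alpha$ so that $|X|=\pi$. Then $t\in\R/2\pi\mathbb Z$ by \eqref{eq:L}, and the area bound becomes
\begin{equation}\label{eq:areabound}
\sigma_2\sigma_3\le1 .
\end{equation}
On the boundary we expand $x_j=\sum_{n\ge1}(p_n^j\cos nt+q_n^j\sin nt)$. The identities $|x'|=|Ax|$ and $x'\cdot Ax=0$ combine to
\begin{equation}\label{eq:null}
\sum_{j=1}^3(x_j'+\ii\sigma_jx_j)^2=0 .
\end{equation}
Cauchy's theorem for $(x_j+\ii y_j)\,d(x_k+\ii y_k)$ gives $\oint x_j\,dx_k=\oint y_j\,dy_k$, that is,
\begin{equation}\label{eq:cauchy}
\sum_{n\ge1}\Bigl(n-\frac{\sigma_j\sigma_k}{n}\Bigr)(p^j_nq^k_n-q^j_np^k_n)=0 .
\end{equation}
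All proofs below end with the same observation.
\begin{enumerate}[label=(P),nosep]
\item If the boundary curve is the sum of a term of frequency $1$ and a term $v\cos(2t-t_0)$ with $v\in\R^3$, then $X$ is planar.
\end{enumerate}
Indeed, the frequency $4$ part of $x\cdot Ax=1$ forces $v=0$. The boundary then lies in a plane, and so does $X$ by the maximum principle.

Fix $s>0$ and put $\kappa=(s-1)/(s+1)$ and $S=s+1/s$. For a coordinate function $u=x_j$ with eigenvalue $\sigma=\sigma_j$ and coefficients $p_n,q_n$, define
\[
\beta_n=\frac{n-\sigma}{n+\sigma},\qquad
P_n=\sum_{l\ge0}\kappa^l(n+2l+\sigma)p_{n+2l},\qquad
Q_n=\sum_{l\ge0}\kappa^l(n+2l+\sigma)q_{n+2l}.
\]
Thus $(n+\sigma)p_n=P_n-\kappa P_{n+2}$, and likewise for $q_n$. Set
\begin{align*}
F_s(u)={}&(\beta_1-\kappa)P_1^2+(\beta_1+\kappa)Q_1^2+(\beta_2-\kappa^2)P_2^2+(\beta_2+\kappa^2)Q_2^2\\
&+\sum_{n\ge3}(\beta_n-\kappa^2\beta_{n-2})(P_n^2+Q_n^2).
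\end{align*}
In particular, $F_1(u)=\sum_n(n^2-\sigma^2)(p_n^2+q_n^2)$.

\begin{lemma}\label{lem:squares}
For every $s>0$ we have $F_s(x_1)+F_s(x_2)+F_s(x_3)=0$. The coefficients of $P_1^2$, $Q_1^2$, $P_2^2$, $Q_2^2$ in $F_s(u)$ have the signs of
\[
1/s-\sigma,\qquad s-\sigma,\qquad 4/S-\sigma,\qquad S-\sigma,
\]
respectively. If $\sigma\le S$, the coefficients with $n\ge3$ are positive.
\end{lemma}

\begin{proof}
Let $\zeta=e^{\ii t}$, $a_n=(n+\sigma)(p_n-\ii q_n)$ and $T_n=P_n-\ii Q_n$. Then
\[
u'+\ii\sigma u=\frac{\ii}{2}\sum_{n\ge1}(a_n\zeta^n-\beta_n\bar a_n\zeta^{-n}).
\]
We use the weight $V=(\zeta+\kappa\zeta^{-1})/(\zeta-\kappa\zeta^{-1})=1+2\sum_{l\ge1}\kappa^l\zeta^{-2l}$, which comes from the Joukowsky parametrisation of an ellipse. Collecting the constant term gives
\[
\frac1\pi\oint V(u'+\ii\sigma u)^2\,dt=\sum_{n\ge1}(\beta_n\bar a_n-\kappa^na_n)\Bigl(a_n+2\sum_{l\ge1}\kappa^la_{n+2l}\Bigr).
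\]
The last factor equals $T_n+\kappa T_{n+2}$, while $a_n=T_n-\kappa T_{n+2}$. The real part is therefore
\[
\sum_{n\ge1}(\beta_n-\kappa^n)(P_n^2-\kappa^2P_{n+2}^2)+(\beta_n+\kappa^n)(Q_n^2-\kappa^2Q_{n+2}^2)=F_s(u),
\]
and the identity follows from \eqref{eq:null}. The signs are found by direct computation, using $\kappa^2=(S-2)/(S+2)$. For $n\ge3$,
\[
\beta_n-\kappa^2\beta_{n-2}=\frac{4\bigl(n(n-2)+\sigma(S-\sigma)\bigr)}{(S+2)(n+\sigma)(n-2+\sigma)} .\qedhere
\]
\end{proof}

\begin{proof}[Completion of the proofs of Theorems~\ref{thm:main} and \ref{thm:U}]
Choose $s=\sqrt{\sigma_3/\sigma_2}$. By \eqref{eq:areabound},
\[
\sigma_2\le1/s,\qquad \sigma_3\le s,\qquad \frac{4\sigma_2\sigma_3}{\sigma_2+\sigma_3}\le\frac4S\le S,\qquad\sigma_2+\sigma_3\le S .
\]
In both theorems $X(-z)=\rot_1X(z)$. So $x_1$ has only even frequencies, and $x_2,x_3$ have only odd ones.

In Theorem~\ref{thm:main} we have $s\le1$. If \eqref{eq:threshold} fails, then $\sigma_1\le4\sigma_2\sigma_3/(\sigma_2+\sigma_3)\le4/S$. By Lemma~\ref{lem:squares}, the only term that can be negative is the one with $Q_1(x_2)^2$. Shifting the origin of $t$ by $\pi$ changes the sign of $Q_1(x_2)$, so we can choose the origin such that $Q_1(x_2)=0$. Then all terms are nonnegative and hence vanish. It follows that $p^j_n=q^j_n=0$ for $n\ge3$, and $X$ is planar by (P). This proves (c)$\Rightarrow$(a). The last assertion of Theorem~\ref{thm:main} now follows from Lemma~\ref{lem:area}.

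In Theorem~\ref{thm:U}, put $t=0$ at $z=1$. By \eqref{eq:Usym}, $x_2$ is a cosine series and $x_1,x_3$ are sine series. The only terms with $n\le2$ are thus those with $Q_2(x_1)^2$, $P_1(x_2)^2$ and $Q_1(x_3)^2$. If $\sigma_1\le\sigma_2+\sigma_3$, all terms are again nonnegative, and we conclude in the same way.
\end{proof}

Without symmetry, further terms of frequency $1$ can be negative. In spheroids we control them by means of \eqref{eq:cauchy}.

\begin{lemma}\label{lem:prolate}
If $\sigma_1=\sigma_2=\sigma$ and $\sigma_3\le\sigma\le3\sigma_3$, then $X$ is planar.
\end{lemma}

\begin{proof}
If $\sigma\le1$, the identity for $s=1$ shows that only frequency $1$ occurs. So assume $\sigma>1$. By \eqref{eq:areabound}, $\sigma_3\le1/\sigma$ and $\sigma^2\le3$. Now let $p_n,q_n,P_n,Q_n\in\R^2$ denote the coefficients of the pair $(x_1,x_2)$. Choose the origin of $t$ such that $p_1\perp q_1$ and $|p_1|\ge|q_1|$. Set
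\[
a=(\sigma^2-1)|p_1|^2,\qquad b=(\sigma^2-1)|q_1|^2,\qquad Y=\sum_{n\ge2}\frac{n^2-\sigma^2}{n^2}|q_n|^2 .
\]
As $F_1(x_3)\ge0$, the identity for $s=1$ gives $\sum_{n\ge2}(n^2-\sigma^2)|p_n|^2\le a+b-4Y$. By \eqref{eq:cauchy} for $(j,k)=(1,2)$ and Cauchy--Schwarz, $ab\le(a+b-4Y)Y$. Hence $a(b-Y)\le Y(b-Y)$. If $b>Y$, this gives $a\le Y<b$, which is false. Therefore $b\le Y$.

Next take $s=1/\sigma$ and put $k=-\kappa=(\sigma-1)/(\sigma+1)\le2-\sqrt3<\frac13$. Since $\sigma S=\sigma^2+1\le4$, the only negative coefficient in Lemma~\ref{lem:squares} is that of $|Q_1|^2$, which equals $-2k$. With $c_n=(n+\sigma)q_n=Q_n+kQ_{n+2}$, the inequality $b\le Y$ reads $k|c_1|^2\le\sum_{n\ge2}\beta_n|c_n|^2/n^2$. We have
\[
|Q_1|^2\le\tfrac32|c_1|^2+3k^2|Q_3|^2,\qquad |c_n|^2\le\tfrac43|Q_n|^2+\tfrac49|Q_{n+2}|^2,
\]
and consequently
\[
2k|Q_1|^2\le6k^3|Q_3|^2+\sum_{n\ge2}\frac{\beta_n}{n^2}\Bigl(4|Q_n|^2+\frac43|Q_{n+2}|^2\Bigr).
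\]
For each $n\ge2$, the total coefficient of $|Q_n|^2$ on the right is strictly less than its coefficient in $F_s$:
\begin{itemize}[nosep]
\item for $n=2$, it is $\beta_2<\beta_2+k^2$;
\item for $n=3$, it is $\frac49\beta_3+6k^3<\beta_3+k^3$, because $\beta_3\ge2-\sqrt3\ge k>9k^3$;
\item for $n\ge4$, it is at most $\frac7{12}\beta_n<\frac89\beta_n\le\beta_n-k^2\beta_{n-2}$.
\end{itemize}
Lemma~\ref{lem:squares} now forces $Q_n=0$ for $n\ge2$ and $P_n=0$ for $n\ge3$. It also forces $x_3$ to have only frequency $1$, since $\sigma_3<4/S$. Thus (P) applies.
\end{proof}

\begin{lemma}\label{lem:oblate}
If $\sigma_2=\sigma_3=\tau$ and $\tau<\sigma_1\le2\tau$, then $X$ is planar.
\end{lemma}

\begin{proof}
Suppose not. Then $m_j=\frac1\pi\oint x_j^2\,dt>0$ for all $j$. Define
\[
\delta_j=\frac1{3m_j}\sum_{n\ge2}(n^2-1)\bigl((p_n^j)^2+(q_n^j)^2\bigr),\qquad
\delta=\frac{m_2\delta_2+m_3\delta_3}{m_2+m_3},
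\]
and put $r=\sigma_1/\tau\le2$ and $\mu=\sigma_1\tau-1$. By \eqref{eq:areabound}, $\tau\le1$, so $1+\mu\le r$. Conformality gives $|\nabla x_1|^2\le|\nabla x_2|^2+|\nabla x_3|^2$. Since $\int|\nabla x_j|^2=\pi\sigma_jm_j$, it follows that $m_2+m_3\ge rm_1$. The identity for $s=1$ reads
\[
m_1(1+3\delta_1-\sigma_1^2)+(m_2+m_3)(1+3\delta-\tau^2)=0,
\]
and therefore $3(\delta_1+r\delta)\le(1+r)\mu$. If $\mu\le0$, only frequency $1$ occurs, contrary to our assumption. So $0<\mu\le1$ and
\begin{equation}\label{eq:oblate1}
\delta_1+(1+\mu)\delta\le\mu .
\end{equation}

Let $v_j=(p_1^j,q_1^j)/\sqrt{m_j}$ and $\eta_j=1-|v_j|^2\le\delta_j$. For $j=2,3$, the eigenfunctions $x_1$ and $x_j$ are orthogonal, so $(v_1\cdot v_j)^2\le\eta_1\eta_j$. Hence
\[
\det(v_1,v_j)^2\ge(1-\eta_1)(1-\eta_j)-\eta_1\eta_j\ge1-\delta_1-\delta_j .
\]
On the other hand, $0<n-(1+\mu)/n\le\frac16(3-\mu)(n^2-1)$ for all $n\ge2$. So \eqref{eq:cauchy} and Cauchy--Schwarz give $\mu|\det(v_1,v_j)|\le\frac12(3-\mu)\sqrt{\delta_1\delta_j}$. Combining the two bounds and averaging over $j$ with weights $m_j$, we obtain
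\begin{equation}\label{eq:oblate2}
4\mu^2(1-\delta_1-\delta)\le(3-\mu)^2\delta_1\delta .
\end{equation}
Writing $\delta=\mu z$ and eliminating $\delta_1$ by \eqref{eq:oblate1} yields
\[
4(1-\mu)-3(1-\mu)(3+\mu)z+(3-\mu)^2(1+\mu)z^2\le0 .
\]
On $[0,1]$ we have $(1-\mu)(3+\mu)^2\le9$ and $(3-\mu)^2(1+\mu)\ge8$. The discriminant is thus at most $(1-\mu)(81-128)$, which is negative unless $\mu=1$. Hence $\mu=1$ and $\delta=0$, and \eqref{eq:oblate1} and \eqref{eq:oblate2} give $\delta_1=1$.

So $x_2$ and $x_3$ have frequency $1$. Being linearly independent, they span the space of such functions, and $x_1$ is orthogonal to it. Together with $\delta_1=1$ this shows that $x_1$ has only frequency $2$. By (P), $X$ is planar, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spheroid}]
Existence follows in both parts from Theorem~\ref{thm:main}, since \eqref{eq:threshold} is equivalent to $\alpha_3>\sqrt2\,\alpha_1$ when $\alpha_2=\alpha_3$. If \eqref{eq:threshold} fails, then Lemma~\ref{lem:prolate} applies for $\alpha_1=\alpha_2$ and Lemma~\ref{lem:oblate} for $\alpha_1<\alpha_2=\alpha_3$. This proves (ii). In the setting of (i), a nonplanar embedded disc has area at most $|\D_1|$ by Lemma~\ref{lem:area}, so (i) follows from (ii).
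\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Brendle} S.~Brendle, \emph{Two-point functions and their applications in geometry}, Bull. Amer. Math. Soc. 51 (2014).
\bibitem{CFS} A.~Carlotto, G.~Franz, M.\,B.~Schulz, \emph{Free boundary minimal surfaces with connected boundary and arbitrary genus}, Camb. J. Math. 10 (2022).
\bibitem{CR} M.\,G.~Crandall, P.\,H.~Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. 8 (1971).
\bibitem{DP} F.~Da~Lio, A.~Pigati, \emph{Free boundary minimal surfaces: a nonlocal approach}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 20 (2020).
\bibitem{DHKW} U.~Dierkes, S.~Hildebrandt, A.~K\"uster, O.~Wohlrab, \emph{Minimal Surfaces I, II}, Springer, 1992.
\bibitem{FS} G.~Franz, M.\,B.~Schulz, \emph{Topological control for min-max free boundary minimal surfaces}, arXiv:2307.00941.
\bibitem{FL} A.~Fraser, M.~Li, \emph{Compactness of the space of embedded minimal surfaces with free boundary in three-manifolds with nonnegative Ricci curvature and convex boundary}, J. Differential Geom. 96 (2014).
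\bibitem{HK} R.~Haslhofer, D.~Ketover, \emph{Free boundary minimal disks in convex balls}, arXiv:2307.01828.
\bibitem{HPS} J.~Hersch, L.\,E.~Payne, M.\,M.~Schiffer, \emph{Some inequalities for Stekloff eigenvalues}, Arch. Rational Mech. Anal. 57 (1975).
\bibitem{Ketover} D.~Ketover, \emph{Free boundary minimal surfaces of unbounded genus}, arXiv:1612.08691.
\bibitem{LM} V.~Lima, A.~Menezes, \emph{A two-piece property for free boundary minimal surfaces in the ball}, arXiv:1907.04425.
\bibitem{NZ} K.~Naff, J.\,J.~Zhu, \emph{Half-space intersection properties for minimal hypersurfaces}, arXiv:2401.09669.
\bibitem{Nitsche} J.\,C.\,C.~Nitsche, \emph{Stationary partitioning of convex bodies}, Arch. Rational Mech. Anal. 89 (1985).
\bibitem{PZ} D.~Parise, J.\,J.~Zhu, \emph{Uniqueness of free boundary minimal annuli}, arXiv:2609.17512.
\bibitem{Petrides1} R.~Petrides, \emph{Non planar free boundary minimal disks into ellipsoids}, arXiv:2304.12111.
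\bibitem{Petrides2} R.~Petrides, \emph{Isoperimetric inequalities involving Steklov eigenvalues on surfaces}, arXiv:2508.10721.
\bibitem{Ros} A.~Ros, \emph{The isoperimetric problem}, in: Global Theory of Minimal Surfaces, Clay Math. Proc. 2, 2005.
\bibitem{SSWZ} L.~Sarnataro, D.~Stryker, Z.~Wang, X.~Zhou, \emph{Existence of free boundary minimal disks in convex regions}, arXiv:2606.02396.
\bibitem{Schulz} M.\,B.~Schulz, \emph{Equivariant free boundary minimal discs and annuli in ellipsoids}, arXiv:2406.13465.
\bibitem{SvH} Y.~Shenfeld, R.~van~Handel, \emph{Mixed volumes and the Bochner method}, Proc. Amer. Math. Soc. 147 (2019).
\end{thebibliography}

\end{document}
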